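\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\vfi}{\varphi}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lem}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{\sc Remark}

\title[The derived subgroup of $\nu(G)$]{On the three copies of the non-abelian tensor square in the group $\nu(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(G)$ be Rocco's extension of the non-abelian tensor square $G\otimes G$ of a group $G$. Bastos, de Oliveira, Monetta and Rocco showed that $\nu(G)'$ is a central product of three copies of $G\otimes G$. We give a short proof of their theorem directly from the presentation of $\nu(G)$, with no biderivations and no induction on words. Their formulae for the derived and lower central series of $\nu(G)$ follow.
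\end{abstract}

\maketitle

\section{Introduction}

For elements $x,y$ of a group, put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The non-abelian tensor square $G\otimes G$ of Brown and Loday \cite{BL} has a generator $g\otimes h$ for each pair $g,h$ of elements of $G$, and the relations
\[
gk\otimes h=(g^k\otimes h^k)(k\otimes h),\qquad
g\otimes hk=(g\otimes k)(g^k\otimes h^k).
\]
We write $H^{(k)}$ and $\gamma_k(H)$ for the terms of the derived and lower central series of a group $H$, with $H^{(0)}=\gamma_1(H)=H$. The symbol $[H,{}_nK]$ stands for the left-normed commutator $[H,K,\dots,K]$ with $n\geq 0$ copies of $K$.

Rocco \cite{NR1} realized the tensor square as a subgroup generated by commutators (see also \cite{EL}). Take a second copy $G^{\vfi}$ of $G$, with isomorphism $g\mapsto g^{\vfi}$. The group $\nu(G)$ is obtained from the free product $G*G^{\vfi}$ by imposing the relations
\begin{equation}\label{eq:rel}
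[g,h^{\vfi}]^{k}=[g^k,(h^k)^{\vfi}]=[g,h^{\vfi}]^{k^{\vfi}}
\qquad (g,h,k\in G).
\end{equation}
By \cite[Proposition 2.6]{NR1}, for every group $G$ the rule $g\otimes h\mapsto[g,h^{\vfi}]$ defines an isomorphism
\begin{equation}\label{eq:rocco}
G\otimes G\simeq [G,G^{\vfi}]\leq \nu(G).
\end{equation}

Let $\rho\colon\nu(G)\to G$ be the homomorphism which sends both $g$ and $g^{\vfi}$ to $g$. Put $\Theta(G)=\ker\rho$ and
\[
\Upsilon_1(G)=[G,G^{\vfi}],\quad
\Upsilon_2(G)=[\Theta(G),G],\quad
\Upsilon_3(G)=[\Theta(G),G^{\vfi}],
\]
and let $\mu(G)=\Upsilon_1(G)\cap\Theta(G)$. We call a group $H$ a \emph{central product} of some normal subgroups when they generate $H$, commute pairwise, and each meets the product of the others inside $Z(H)$. Our purpose is to give a simpler proof of the main theorem of Bastos, de Oliveira, Monetta and Rocco \cite{BOMR}.

\begin{thmA}[\cite{BOMR}]
For every group $G$ the following hold.
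\begin{itemize}
\item[(a)] $\Upsilon_2(G)\simeq\Upsilon_3(G)\simeq G\otimes G$.
\item[(b)] The subgroups $\Upsilon_1(G),\Upsilon_2(G),\Upsilon_3(G)$ are normal in $\nu(G)$, and $\nu(G)'$ is their central product.
\item[(c)] $\nu(G)'/\mu(G)\simeq G'\times G'\times G'$.
\end{itemize}
\end{thmA}

The only earlier proof known to us is the original one; the later paper \cite{BOO} quotes the result. That proof checks that $(g,h)\mapsto[g,h][h,g^{\vfi}]$ is a biderivation, so that it induces an epimorphism from $G\otimes G$ to $\Upsilon_2(G)$. It then evaluates this map on an arbitrary word by induction, and deduces injectivity. For (b) and (c) it invokes a theorem of Rocco \cite[Theorem 2.11]{NR2} and the semidirect decomposition of $\nu(G)'$ from \cite[Theorem 3.1]{NR1}, and it determines the intersections of the three subgroups case by case.

We start instead from the map $t\mapsto t^{-1}\rho(t)$ on $\Upsilon_1(G)$. It is defined on all elements at once, it is visibly injective, and one line shows that it is a homomorphism. Its values on the generators $[g,h^{\vfi}]$ generate $\Upsilon_2(G)$, and the second equality in \eqref{eq:rel} says precisely that these values centralize $G^{\vfi}$. This gives (a) and (b). Part (c) is then read off from a homomorphism to $G\times G\times G$, with no analysis of intersections. The only result quoted in the proof is \eqref{eq:rocco}, which serves just to replace $\Upsilon_1(G)$ by $G\otimes G$ in the statement of (a).

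These ingredients have precedents. Up to the interchange of $G$ and $G^{\vfi}$, the expression $t^{-1}\rho(t)$ is the one reached, on words, at the end of the induction in \cite[Lemma 2.3]{BOMR}. It is also the standard isomorphism between the two kernels of a $\mathrm{cat}^1$-group in the sense of Loday \cite{Loday}. The homomorphism to $G\times G\times G$, and the description of the derived subgroup of its image, go back to Sidki's work on weak commutativity \cite{Sidki}; see \cite[Section 2.2]{SRO} for an account and \cite[Section 2.1]{TRK} for the version for $\nu(G)$. Our contribution is the shorter argument.

The two descriptions of series given in \cite{BOMR} follow quickly, and we include their proofs. As in that paper, for $k\geq1$ let
\begin{gather*}
A_k(G)=[\Upsilon_1(G),{}_{k-1}G],\qquad B_k(G)=[\Upsilon_2(G),{}_{k-1}G],\\
C_k(G)=[\Upsilon_3(G),{}_{k-1}G^{\vfi}].
\end{gather*}

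\begin{thmB}[\cite{BOMR}]
For every group $G$ and all $k\geq0$,
\[
\nu(G)^{(k+1)}=\Upsilon_1(G)^{(k)}\,\Upsilon_2(G)^{(k)}\,\Upsilon_3(G)^{(k)}.
\]
\end{thmB}

\begin{thmC}[\cite{BOMR}]
For every group $G$ and all $k\geq1$,
\[
\gamma_{k+1}(\nu(G))=A_k(G)\,B_k(G)\,C_k(G).
\]
\end{thmC}

Section 2 contains the proofs of Theorems A and B, and Section 3 that of Theorem C. In Section 4 we apply the map $t\mapsto t^{-1}\rho(t)$ to the laws satisfied by the terms of the two series, and to Sidki's weak commutativity group.

\section{The derived series of $\nu(G)$: the map $t\mapsto t^{-1}\rho(t)$}

From now on we omit the argument $G$, and we write $T=\Upsilon_1$. We begin with three standard observations.

Since $\rho$ maps each of $G$ and $G^{\vfi}$ isomorphically onto $G$, we regard them as subgroups of $\nu$, and $\nu=\Theta G=\Theta G^{\vfi}$. A commutator subgroup $[H,K]$ is always normal in $\langle H,K\rangle$, so $T$, $\Upsilon_2$ and $\Upsilon_3$ are normal in $\nu$. Modulo $T$ the subgroups $G$ and $G^{\vfi}$ commute, so $TG$ is normal and $\nu=TGG^{\vfi}$. By \eqref{eq:rel}, the elements $k$ and $k^{\vfi}$ act in the same way on $T$. Hence every $x\in\nu$ acts on $T$ as $\rho(x)$ does, and
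\begin{equation}\label{eq:comm}
[T,\Theta]=1.
\end{equation}

The assignment $g\mapsto(g,g,1)$, $g^{\vfi}\mapsto(g,1,g)$ respects \eqref{eq:rel}, and so defines a homomorphism $\sigma\colon\nu\to G\times G\times G$. For $t\in T$ and $g,h\in G$ we have
\begin{equation}\label{eq:sigma}
\sigma(tgh^{\vfi})=(\rho(t)gh,\;g,\;h).
\end{equation}
In particular, $T\cap G=1$ and $\ker\sigma=\mu$.

Finally, interchanging $G$ and $G^{\vfi}$ turns each relation \eqref{eq:rel} into the inverse of another, and so defines an automorphism $\Psi$ of $\nu$. It preserves $T$ and $\Theta$, and it interchanges $\Upsilon_2$ and $\Upsilon_3$, as well as the last two coordinates of $\sigma$.

\subsection{The subgroups $\Upsilon_2$ and $\Upsilon_3$}

\begin{prop}\label{prop:f}
We have $\Upsilon_2=\Theta\cap TG$, and
\[
f\colon T\to\Upsilon_2,\qquad f(t)=t^{-1}\rho(t),
\]
is an isomorphism.
\end{prop}

\begin{proof}
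Each element of $TG$ is uniquely of the form $t^{-1}g$ with $t\in T$ and $g\in G$, and it lies in $\Theta$ exactly when $g=\rho(t)$. So $f$ is a bijection from $T$ onto $\Theta\cap TG$. It is a homomorphism, since by \eqref{eq:comm}
\[
f(st)=t^{-1}f(s)\rho(t)=f(s)f(t)\qquad(s,t\in T).
\]
As $\Theta$ and $TG$ are normal, $[\Theta,G]\leq\Theta\cap TG=f(T)$. Conversely, $f(T)$ is generated by the elements
\begin{equation}\label{eq:gen}
f([g,h^{\vfi}])=(g^{h^{\vfi}})^{-1}g^h=[h^{-1}h^{\vfi},\,g^h],
\end{equation}
and these lie in $[\Theta,G]$.
\end{proof}

Variants of the identity \eqref{eq:gen} occur in \cite[Lemma 4.1.6]{Sidki} and in the proof of \cite[Lemma 2.1]{BOMR}.

\begin{proof}[Proof of Theorem A~(a)]
The maps $f$ and $\Psi$ give $T\simeq\Upsilon_2\simeq\Upsilon_3$, and $T\simeq G\otimes G$ by \eqref{eq:rocco}.
\end{proof}

\subsection{The central product and the derived series}

The next fact is due to Rocco \cite[Theorem 2.11]{NR2}. In view of \eqref{eq:gen}, it is a restatement of the defining relations.

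\begin{lem}\label{lem:cent}
$[\Upsilon_2,G^{\vfi}]=1$ and $[\Upsilon_3,G]=1$.
\end{lem}

\begin{proof}
Let $g,h,k\in G$, and put $a=g^{h^{\vfi}}$, $b=g^h$ and $y=(k^h)^{\vfi}$. Then
\[
[a^{-1},y]=[g^{-1},k^{\vfi}]^{h^{\vfi}}=[b^{-1},y],
\]
where the first equality holds in any group and the second is \eqref{eq:rel}. Thus $ay^{-1}a^{-1}=by^{-1}b^{-1}$, that is, $a^{-1}b$ commutes with $y$. As $k$ varies, $y$ runs over $G^{\vfi}$, and by \eqref{eq:gen} the elements $a^{-1}b$ generate $\Upsilon_2$. This proves the first assertion, and $\Psi$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem A~(b) and (c)]
By \eqref{eq:comm}, $T$ centralizes the subgroups $\Upsilon_2$ and $\Upsilon_3$ of $\Theta$. Hence, by Lemma~\ref{lem:cent}, $\Upsilon_2$ centralizes $TG^{\vfi}$, which contains $\Upsilon_3$. So the three subgroups commute pairwise.

Their product $P$ is normal in $\nu$ and lies in $\nu'$. Modulo $P$, the subgroup $G$ commutes with $\Theta$ and with $G^{\vfi}$, so it is central, because $\nu=\Theta G^{\vfi}$. Likewise $G^{\vfi}$ is central modulo $P$. Therefore $\nu/P$ is abelian, and $P=\nu'$. An element lying in one factor and in the product of the other two commutes with all three factors, so it belongs to $Z(\nu')$. This proves (b).

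For $t\in T$, formula \eqref{eq:sigma} gives
\[
\sigma(t)=(\rho(t),1,1),\quad
\sigma(f(t))=(1,\rho(t),1),\quad
\sigma(\Psi f(t))=(1,1,\rho(t)).
\]
Since $\rho(T)=G'$, it follows that $\sigma(\nu')=G'\times G'\times G'$. As $\ker\sigma=\mu\leq\nu'$, we obtain (c).
\end{proof}

\begin{rem}
The intersections computed in \cite{BOMR} were not needed, but they are now evident. For $m\in\mu$ we have $f(m)=m^{-1}$, so $\mu$ lies in each $\Upsilon_i$. Since $\sigma$ sends the three subgroups into different coordinates, $\Upsilon_i\cap\Upsilon_j\Upsilon_k=\mu$ whenever $\{i,j,k\}=\{1,2,3\}$. By Lemma~\ref{lem:cent}, this subgroup is central in $\nu$.
\end{rem}

\begin{proof}[Proof of Theorem B]
By Theorem A~(b), multiplication is an epimorphism $\Upsilon_1\times\Upsilon_2\times\Upsilon_3\to\nu'$. It maps the $k$th derived subgroup of the direct product onto $\nu^{(k+1)}$.
\end{proof}

\section{The lower central series of $\nu(G)$}

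The deduction of Theorem C is essentially that of \cite[Section 3]{BOMR}.

\begin{proof}[Proof of Theorem C]
Normal subgroups $M,N$ of $\nu$ satisfy $[MN,\nu]=[M,\nu][N,\nu]$. Hence Theorem A~(b) gives
\[
\gamma_{k+1}(\nu)=[\Upsilon_1,{}_{k-1}\nu]\,[\Upsilon_2,{}_{k-1}\nu]\,[\Upsilon_3,{}_{k-1}\nu].
\]
In the three factorizations $\nu=\Theta\cdot G=(TG^{\vfi})\cdot G=(TG)\cdot G^{\vfi}$, the left factor centralizes $\Upsilon_1$, $\Upsilon_2$ and $\Upsilon_3$ respectively, by \eqref{eq:comm} and Lemma~\ref{lem:cent}. So in the three commutators we may replace $\nu$ by $G$, $G$ and $G^{\vfi}$ respectively.
\end{proof}

\section{Applications}

\subsection{Laws and exponents}

For finite $p$-groups, the assertion about exponents in the following corollary is \cite[Corollary 4.6]{BOMR}.

\begin{cor}
Let $G$ be any group and let $k\geq1$. Then $A_k\simeq B_k\simeq C_k$. The groups $\gamma_{k+1}(\nu)$ and $A_k$ satisfy the same laws, and so do $\nu^{(k)}$ and $(G\otimes G)^{(k-1)}$. In particular, the two groups in each pair have the same exponent.
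\end{cor}

\begin{proof}
For $t\in T$ and $g\in G$ we have $f(t^g)=f(t)^g$, and so $f([t,g])=[f(t),g]$. Thus $f(A_k)=B_k$, while $\Psi(B_k)=C_k$. By Theorems A and C, the group $\gamma_{k+1}(\nu)$ contains $A_k$ and is a quotient of $A_k\times A_k\times A_k$, so it has the same laws as $A_k$. The second pair is treated in the same way, using Theorem B.
\end{proof}

\subsection{The weak commutativity group}

Sidki's group $\chi(G)$ is the quotient of $G*G^{\vfi}$ by the relations $[g,g^{\vfi}]=1$ for $g\in G$. In this group let $D=[G,G^{\vfi}]$, and let $L$ be the kernel of the homomorphism to $G$ sending $g$ and $g^{\vfi}$ to $g$. Sidki proved that $[D,L]=1$ \cite[Proposition 4.1.7]{Sidki}. In \cite[Lemma 3.2]{BOO} it is deduced from Theorem A that $D$, $[L,G]$ and $[L,G^{\vfi}]$ become isomorphic modulo $[G,L,G^{\vfi}]$. Our argument shows that there is no need to pass to the quotient.

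\begin{cor}
For every group $G$, the subgroups $D$, $[L,G]$ and $[L,G^{\vfi}]$ of $\chi(G)$ are isomorphic.
\end{cor}

\begin{proof}
The definitions of $\rho$, $\sigma$ and $\Psi$ respect the relations of $\chi(G)$. Apart from the existence of these maps, the proof of Proposition~\ref{prop:f} uses \eqref{eq:rel} only through \eqref{eq:comm}, whose analogue is $[D,L]=1$. Hence $d\mapsto d^{-1}\rho(d)$ is an isomorphism from $D$ onto $[L,G]$, and $\Psi$ maps $[L,G]$ onto $[L,G^{\vfi}]$.
\end{proof}

\end{document}
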